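# The $q$-logistic map at the edge of chaos: exact laws for scaling, sensitivity and relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the map $x_{t+1}=1-a\,x_t\otimes_q x_t$, whose edge of chaos was explored numerically by Pessoa and Borges. For every $1<q<2$ we prove that the first period doubling cascade is infinite and converges doubly exponentially, and we determine the asymptotic dynamics at its accumulation point. The fractal dimension of the attractor is zero. The sensitivity to initial conditions is bounded on the attractor, and equals $(\ln t)^{\gamma+o(1)}$ for almost every orbit, with an explicit $\gamma(q)>0$. The fraction of occupied cells decays along a staircase whose exponent oscillates between $1/(q-1)$ and $q/(q-1)$. Thus neither sensitivity nor relaxation is asymptotically a power law.

## 1. Introduction

One-dimensional maps at the threshold of chaos are a standard testing ground for nonextensive statistical mechanics. For the logistic map, sensitivity to initial conditions, entropy growth and relaxation to the attractor are described by power laws. These define the indices $q_{sen}$, $q_{ent}$ and $q_{rel}$ [1–3].

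Pessoa and Borges [4] replaced the square in the logistic map by the $q$-product of [5]. Write $q$ for their $q_{map}$, and put
$$p=q-1,\qquad \varepsilon=2-q,\qquad L=\frac{\varepsilon}{1+\varepsilon}.$$
We assume $1<q<2$ throughout, so $0<L<\frac12$. Their map is
$$f(x)=1-a\,\varphi(|x|),\qquad \varphi(x)=x\,(2-x^p)^{-1/p},\qquad -1\le x\le1,\quad 0<a\le2. \tag{1}$$
They showed that its Schwarzian derivative is negative. They then located the first critical point $a_c$ numerically, and estimated $q_{ent}$, $q_{rel}$ and the fractal dimension $d_f$ there.

The top of this map is a corner. On $[0,1]$ the function $h_0=\ln|f'|$ is finite, and
$$h_0'(x)=\frac{q\,x^{p-1}}{2-x^p},\qquad m(x):=\frac{x\varphi'(x)}{\varphi(x)}=\frac{2}{2-x^p}. \tag{2}$$
Feigenbaum's theory therefore does not apply, and even the existence of an infinite cascade needs proof. Piecewise linear maps have no such cascade [6]. Maps with nowhere vanishing Lipschitz derivative were studied in [7,8], but $h_0$ is only Hölder continuous at $0$.

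The closest rigorous work we know is by Kozlovski and van Strien [9]. They proved super-exponential scaling and zero Hausdorff dimension for maps that are linear on one side of the turning point and critical on the other. Our map is symmetric and has no critical point. Its renormalisations approach the tent map of slope one, a limit also used in [10] for critical orders near one.

Here we derive the asymptotic laws at $a_c$ for the whole range $1<q<2$. Section 2 treats the cascade, and Sections 3–5 treat the quantities examined in [4]. Two lemmas are proved in the appendices.

Positive constants $c,C$ depend only on $q$ and, in Section 5, on the number of points per cell. We write $u\asymp v$ for $cv\le u\le Cv$, and $u\sim v$ for $u/v\to1$.

## 2. The critical point

Let $\ell_0=1$ and $F_0=f|_{[0,1]}$, and define recursively
$$\ell_{n+1}=-F_n(\ell_n),\qquad \lambda_n=\ell_{n+1}/\ell_n,\qquad F_{n+1}=-F_n\circ F_n\ \text{ on }[0,\ell_{n+1}].$$
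The last step is taken only when $0<\lambda_n\le L$. Each $F_n$ is decreasing, with $F_n(0)=\ell_n$. Since $f$ is even, $F_n=(-1)^nf^{2^n}$. With $h_n=\ln|F_n'|$ we have
$$h_{n+1}(x)=h_n(x)+h_n(F_nx),\qquad 1+\lambda_n=\int_0^1e^{h_n(s\ell_n)}\,ds. \tag{3}$$
Call $a$ *$n$-admissible* if $0<\lambda_k\le L$ for all $k<n$ and $\lambda_n\le L$.

**Lemma 1** (Appendix A). *Let $a$ be $n$-admissible. Then $0\le h_n'\le h_0'$ on $(0,\ell_n]$, and $F_n$ has negative Schwarzian derivative. For $k<n$,*
$$\lambda_k<L,\qquad F_k(\ell_{k+1})>\ell_k/2,\qquad |F_k'|\ge1\ \text{ on }[F_k(\ell_{k+1}),\ell_k].$$

In particular $F_n$ is concave. If $0<\lambda_n\le L$, this gives $F_n(\ell_{n+1})\ge(1-\lambda_n-\lambda_n^2)\ell_n>0$, so $F_{n+1}$ is well defined.

**Lemma 2** (Appendix B). *At $n$-admissible parameters, $d\lambda_n/da\ge(1+\lambda_n)\,2^n\varepsilon/3$.*

A negative Schwarzian derivative means that $|F_n'|^{-1/2}$ is strictly convex. Comparing this function with its chord gives
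$$|F_n'(x)F_n'(y)|<\left(\frac{F_n(x)-F_n(y)}{y-x}\right)^2\qquad(x<y). \tag{4}$$

Let $b_k$ be the fixed point of $F_k$, and let $H_k=F_k\circ F_k$ on $[0,b_k]$. If $a$ is $(k+1)$-admissible, then $\ell_{k+1}<b_k$ and
$$H_k(x)<x\ \text{ on }[0,b_k),\qquad H_k'(b_k)>1. \tag{5}$$
Indeed, by (4), $H_k'<1$ at any fixed point below $b_k$. But $H_k(0)<0$ forces $H_k'\ge1$ at the smallest fixed point, which must therefore be $b_k$. If $H_k'(b_k)=1$, then $H_k''(b_k)=0$ and $H_k'''(b_k)=(SH_k)(b_k)<0$. This would give $H_k(x)>x$ just below $b_k$, a contradiction.

**Theorem 1.** *There are parameters $1=A_0<A_1<\cdots$, converging to some $a_c<1+L$, such that $0$ has period $2^{n+1}$ at $a=A_n$. For $a<a_c$ every orbit tends to a cycle whose period is a power of two, and $a_c$ is the infimum of the parameters with positive topological entropy.*

*At $a=a_c$ the distances $\ell_n=|f^{2^n}(0)|$ satisfy*
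$$\ell_{n+1}\sim K\ell_n^{\,q},\qquad K=\frac{2-q}{4(q-1)}. \tag{6}$$
*There is $\Theta=\Theta(q)>0$ such that*
$$\ell_n\sim K^{-1/p}e^{-\Theta q^n},\qquad \lambda_n\sim e^{-p\Theta q^n},\qquad a_c-A_n\asymp2^{-n}e^{-p\Theta q^n}. \tag{7}$$

Both Feigenbaum ratios, $\ell_n/\ell_{n+1}$ and $(A_n-A_{n-1})/(A_{n+1}-A_n)$, therefore tend to infinity.

*Proof.* **The cascade.** We construct nested intervals $[A_n,B_n]$ of $n$-admissible parameters on which $\lambda_n$ increases from $0$ to $L$. Since $\lambda_0=a-1$, we start with $[1,1+L]$.

On $(A_n,B_n]$ the function $\lambda_{n+1}$ is continuous. As $a\downarrow A_n$, (3) and (4) give
$$1+\lambda_{n+1}\to|F_n'(0)F_n'(\ell_n)|<1.$$
At $B_n$ we have $\lambda_{n+1}>L$, since otherwise Lemma 1 would give $\lambda_n<L$. Let $B_{n+1}$ be the first point of $(A_n,B_n)$ where $\lambda_{n+1}=L$. By Lemma 2, $\lambda_{n+1}$ increases on $(A_n,B_{n+1}]$, so it has a unique zero $A_{n+1}$ there. Lemma 2 also gives $B_n-A_n\le C2^{-n}$, so the intervals shrink to a point $a_c$.

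Put $\Phi=|f|$ on $[0,1]$, so that $\Phi^{2^n}=|F_n|$ on $[0,\ell_n]$. Let $A_{n-1}<a\le A_n$, or let $a\le1$ and $n=0$. Then $F_n$ is a monotone self-map of $[0,\ell_n]$. By (5), every $\Phi$-orbit enters this interval or lands on some $b_k$. This proves the assertion on orbits, and the entropy is zero [11].

At $a=B_n$ the oscillation of $h_n$ is at most $h_0(L^n)-h_0(0)\to0$, while the mean of $|F_n'|$ is $1+L$. For large $n$ the map $|F_n|$ is thus expanding, and the entropy is positive [11].

**Scaling at $a_c$.** Let $v_n=h_n(\ell_n)-h_n(0)$. Lemma 1 gives $0\le v_n\le C\ell_n^p$ and $\ell_n\le L^n$. By (3), the sequence $h_n(0)$ is bounded and obeys $h_{n+1}(0)=2h_n(0)+v_n$. Hence
$$h_n(0)=-\sum_{j\ge0}2^{-j-1}v_{n+j}. \tag{8}$$
It follows that $|h_n|\le C\ell_n^p$ on $[0,\ell_n]$, and that $\lambda_n\to0$.

For $x\le\ell_{n+1}$ we have $F_nx\ge\ell_n/2$, so
$$0\le h_n'(x)-h_{n+1}'(x)=h_n'(F_nx)\,|F_n'(x)|\le C\ell_n^{p-1}.$$
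Summing over the levels gives $0\le h_0'-h_n'\le C\ell_{n-1}^{p-1}$ on $(0,\ell_n]$. The integral of this error is at most $C\lambda_{n-1}^{\varepsilon}\ell_n^p=o(\ell_n^p)$.

Put $e_n=q\ell_n^p/(2p)$. By (2), $h_n(s\ell_n)-h_n(0)=e_n(s^p+o(1))$. Then (8) gives, uniformly for $0\le s\le1$,
$$h_n(s\ell_n)=e_n\left(s^p-\tfrac12+o(1)\right). \tag{9}$$
Inserting this in (3) gives $\lambda_n\sim e_n(\frac1q-\frac12)=K\ell_n^p$, which is (6).

The numbers $\omega_n=\ln(K^{1/p}\ell_n)$ therefore satisfy $\omega_{n+1}=q\omega_n+o(1)$. Hence $\omega_n=-\Theta q^n+o(1)$ for some $\Theta$, which is positive because $\ell_n\to0$. This proves the first two laws in (7). The third is proved at the end of Appendix B. ∎

In Sections 3–5 we fix $a=a_c$.

## 3. Sensitivity to initial conditions

The sensitivity is $\xi(t,x)=\prod_{k<t}|f'(f^kx)|$, where $|f'(0)|$ is the common one-sided value. It is continuous in $x$.

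Expand $t$ in binary and apply the maps $\Phi^{2^k}$ in decreasing order of $k$. Since $\sum_k\max|h_k|<\infty$, we obtain
$$\xi(t,x)\asymp1\qquad\text{for }x\in[0,\ell_n],\quad t<2^{n+1}. \tag{10}$$

Let $U_{n,k}=\Phi^k[0,\ell_n]$ for $0\le k<2^n$, and let $E_n=\bigcup_kU_{n,k}$. By induction, $\Phi^k$ is injective on $[0,\ell_n]$, the $U_{n,k}$ are disjoint, and $\Phi$ maps each into the next, cyclically. Each $U_{n,k}$ contains $U_{n+1,k}$ and $U_{n+1,k+2^n}$, separated by the image of $(\ell_{n+1},F_n\ell_{n+1})$. By (10) and Lemma 1, both $U_{n,k}$ and this gap have length $\asymp\ell_n$.

The critical attractor is the Cantor set $\Lambda=f(\bigcap_nE_n)$. Note that $f^t(x)=f(\Phi^{t-1}|x|)$ and that $f$ is bi-Lipschitz on $[0,1]$.

Define
$$V(s)=\frac{(1-s)^q-s^q}{q}+s-\frac12,\qquad \gamma(q)=\frac{2}{\ln q}\int_0^{1/2}\ln\frac{V(0)}{V(s)}\,ds.$$
On $[0,\frac12]$ the function $V$ is decreasing and concave, with $V(\frac12)=0$. Hence
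$$(1-2s)V(0)\le V(s)\le V(0), \tag{11}$$
and $0<\gamma\le1/\ln q$.

**Theorem 2.** *(a) $\xi(t,x)\asymp1$, uniformly in $x\in\Lambda$ and $t\ge0$.*

*(b) For Lebesgue-almost every $x\in[-1,1]$, the orbit of $x$ tends to $\Lambda$ and*
$$\lim_{t\to\infty}\frac{\ln\xi(t,x)}{\ln\ln t}=\gamma(q).$$

*Proof.* (a) By (10), $\xi(t,0)\asymp1$ for all $t$. Hence $\xi(t,\Phi^k0)=\xi(t+k,0)/\xi(k,0)\asymp1$. The points $\Phi^k0$ are dense in $\bigcap_nE_n$, so continuity gives the claim.

(b) We follow the orbit past the successive unstable cycles, a picture familiar from the Feigenbaum case [12].

**One passage.** By (9), $b_n\sim\ell_n/2$. For $x=2b_ns\in[0,b_n]$ we have, uniformly,
$$\ln H_n'(x)=e_n\left(s^p+(1-s)^p-1+o(1)\right).$$
Integrate $H_n'-1$ from $x$ to $b_n$ and use (11). This gives, uniformly for $0\le s<\frac12$,
$$\Delta_n(x):=x-H_n(x)=2b_ne_nV(s)\,(1+o(1)). \tag{12}$$
Using (5) for the finitely many small $n$, we also have $\Delta_n(x)\ge ce_n(b_n-x)$ for every $n$.

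Let $y_0=b_{n+1}$ and $y_j=H_n^{-1}(y_{j-1})$, so that $y_j\uparrow b_n$. Since $H_n(y_0)=-y_0$, the map $H_n^j$ sends $(y_{j-1},y_j)$ onto $(-b_{n+1},b_{n+1})$. Cut each such interval at the zero of $H_n^j$. We call the resulting halves, together with $(0,b_{n+1})$ for $j=0$, the *branches* of level $n$. They cover $(0,b_n)$ up to a countable set.

Each branch $D$ is mapped diffeomorphically onto $(0,b_{n+1})$ by $|H_n^j|=\Phi^{2^{n+1}j}$. The variation of $\ln H_n'=h_n+h_n\circ F_n$ on $[0,b_n]$ is at most $v_n$, and the intervals $(y_{i-1},y_i)$ are disjoint. So, for $x\in D$,
$$|\ln(H_n^j)'(x)-X(D)|\le v_n,\qquad\text{where } X(D):=\ln(b_{n+1}/|D|). \tag{13}$$
Now $2b_{n+1}=\Delta_n(y_0)$ and $y_j-y_{j-1}=\Delta_n(y_j)$. The latter equals $\Delta_n(x)(1+O(e_n))$ for $x\in(y_{j-1},y_j)$, because $\Delta_n'=O(e_n)$. Thus (12) gives, uniformly over all branches,
$$X(D)=\ln\frac{V(0)}{V(s)}+o(1)\qquad(2b_ns\in D). \tag{14}$$

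**Successive passages.** Almost every $\Phi$-orbit lies in $(0,b_0)$ at a time $\tau_0\in\{0,1\}$, and the entry point has a bounded density. At time $\tau_n$ the orbit lies in a branch $D_n$ of level $n$, with index $j_n$, and $\tau_{n+1}=\tau_n+2^{n+1}j_n$. From time $\tau_n$ on it stays in $E_n$, which proves convergence to $\Lambda$.

The points of $(0,b_0)$ with prescribed $D_0,\dots,D_{N-1}$ form the image of $(0,b_N)$ under a composition of inverse branches. By (13) and $\sum v_n<\infty$, their measure is $\asymp\prod_{n<N}|D_n|/b_n$, uniformly in $N$. The law of $(D_n)$ therefore has a bounded density with respect to the law $P$ under which the $D_n$ are independent and $P(D_n=D)=|D|/b_n$. It suffices to argue under $P$.

By (14) and (11), the variables $X_n=X(D_n)$ have means tending to $\gamma\ln q$, and bounded variances for large $n$. Kolmogorov's strong law gives, almost surely,
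$$\sum_{k<n}X_k\sim n\gamma\ln q,\qquad X_n=o(n). \tag{15}$$
The bounds $ce_n(b_n-x)\le\Delta_n(x)\le Ce_nb_n$ give
$$P(j_n>j)\le e^{-ce_nj},\qquad P(j_n\le j)\le Ce_n(j+1). \tag{16}$$
By the Borel–Cantelli lemma, $n^{-2}\le e_nj_n\le n$ eventually. Hence $\ln\tau_{n+1}\sim p\Theta q^n$.

Finally, let $\tau_n\le t<\tau_{n+1}$. Then $\ln\ln t=n\ln q+O(1)$. Write $t=\tau_n+2^{n+1}i+r$ with $0\le i<j_n$ and $0\le r<2^{n+1}$.

The derivative of $H_n^i$ is the quotient of the derivatives of two complete passages, one starting at the entry point and one at its $i$th image. By (13), (14) and the monotonicity of $V$, its logarithm lies between $-o(1)$ and $X_n+o(1)$. The last $r$ steps contribute $O(1)$ by (10). Therefore
$$\ln\xi(t,x)=\sum_{k<n}X_k+O(1+|X_n|),$$
and (15) completes the proof. ∎

A $q$-exponential with $q_{sen}<1$ and positive rate grows like $t^{1/(1-q_{sen})}$. Theorem 2 excludes such growth, both on the attractor and for typical orbits, even along a subsequence of times.

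## 4. Entropy production

Following [2], divide $[-1,1]$ into $W$ equal cells and start an ensemble inside one of them. If $p_i$ are the occupation probabilities at time $t$, the entropy of index $r$ is
$$S_r(t)=\frac{1-\sum_ip_i^r}{r-1},$$
with the usual limit at $r=1$.

**Corollary.** *Let $x\in\Lambda$, or let $x$ satisfy Theorem 2(b). Start the ensemble in a cell containing $x$. Then, for every $r\ge0$,*
$$\lim_{t\to\infty}\ \limsup_{W\to\infty}\ S_r(t)/t=0.$$

*Proof.* For fixed $t$, the image of the cell is an interval of at most $\xi(t,x)+o(1)$ cell lengths as $W\to\infty$. The entropy $S_r$ is nonincreasing in $r$, and $S_0$ is the number of occupied cells minus one. So $S_r(t)\le\xi(t,x)+2$ for large $W$, and Theorem 2 applies. ∎

For these initial cells, no index $q_{ent}\ge0$ gives a positive rate of entropy production.

## 5. Relaxation to the critical attractor

Take an equally spaced ensemble with a fixed number $N_{pc}\ge1$ of points in each cell. As in [3,4], let $W_{occ}(t)$ be the number of cells occupied at time $t$. Let $w_+(t)$ and $w_-(t)$ be the upper and lower limits of $W_{occ}(t)/W$ as $W\to\infty$. Put $T_n=2^n/\lambda_n$.

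**Theorem 3.** *For all large $n$,*
$$w_-(t)\ge c\,2^n\ell_n\quad(1\le t\le T_n),\qquad w_+(t)\le C\,2^n\ell_n\quad(t\ge T_{n-1}\ln^2T_{n-1}).$$
*Consequently, for either sign,*
$$\limsup_{t\to\infty}\frac{\ln w_\pm(t)}{\ln t}=-\frac1{q-1},\qquad \liminf_{t\to\infty}\frac{\ln w_\pm(t)}{\ln t}=-\frac q{q-1}. \tag{17}$$

*Proof.* **Upper bound.** The set $f(E_n)$ consists of $2^n$ intervals of total length at most $C2^n\ell_n$. The initial points lying outside it at time $t$ form a finite union of intervals, of measure at most $CP(\tau_n\ge t)$. Each ensemble point occupies one cell, so
$$w_+(t)\le C2^n\ell_n+CP(\tau_n\ge t).$$
We have $\tau_n\le1+2^{n+1}\max_{k<n}j_k$. Also $e_k\ge e_{n-1}\asymp\lambda_{n-1}$ for $k<n$. Thus (16) gives
$$P(\tau_n\ge t)\le Cn\,e^{-ct/T_{n-1}}.$$
Since $\ln^2T_{n-1}\asymp q^{2n}$, this is $o(\ell_n)$ in the stated range.

**Lower bound.** A time $t+2^n\le2T_n$ contains at most $1/\lambda_n$ iterates of $H_n$, and $|\ln H_n'|\le C\lambda_n$. So, for a small fixed $c$, these iterates keep $J=[(1-c)b_n,b_n]$ inside $[b_n/2,b_n]$, with derivative $\asymp1$.

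Together with (10), this shows that $f^t$ is injective, with $|(f^t)'|\asymp1$, on each interval $\Phi^k(J)$, $0\le k<2^n$. These intervals have length $\asymp\ell_n$, and their images lie in distinct components of $f(E_n)$. They contain at least $c2^n\ell_nW$ ensemble points for large $W$. At most $C$ of those points reach any one cell, which proves the bound.

**Exponents.** By (7), $\ln(2^n\ell_n)\sim-\Theta q^n$ and $\ln T_n\sim p\Theta q^n$. Apply the upper bound between consecutive times $T_n\ln^2T_n$, and the lower bound between consecutive times $T_n$. This confines all limit points of $\ln w_\pm/\ln t$ to $[-q/p,-1/p]$. The right endpoint is attained along $t=T_n$, and the left along $t=T_n\ln^2T_n$. ∎

On logarithmic axes the relaxation is thus a staircase, each step being asymptotically $q$ times as long as the preceding one. With the convention $\text{slope}=1/(1-q_{rel})$ of [4], its upper envelope has
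$$q_{rel}=q_{map},$$
and its lower envelope has $q_{rel}=2-1/q_{map}$.

The fractal dimension follows from the same geometry.

**Theorem 4.** *As $r\to0$, the least number $N(r)$ of intervals of length $r$ that cover $\Lambda$ satisfies*
$$N(r)\asymp\left(\ln\frac1r\right)^{\ln2/\ln q}.$$
*In particular, the box and Hausdorff dimensions of $\Lambda$ are zero.*

*Proof.* Let $\ell_{n+1}\le r<\ell_n$. The set $\Lambda$ is covered by $2^{n+1}$ intervals of length at most $Cr$. It also meets $2^n$ intervals separated by gaps of length at least $c\ell_{n-1}\ge cr$. Hence $N(r)\asymp2^n$, while $\ln(1/r)\asymp q^n$ by (7). ∎

## 6. Final remarks

For every $1<q<2$, the $q$-product keeps the infinite cascade of the logistic map but replaces its geometric scaling by $\ell_{n+1}\sim K\ell_n^q$. This law, with the profile (9), determines the dimension, the sensitivity and the relaxation.

The positive dimensions and single relaxation slopes reported in [4] are therefore finite-scale quantities. The asymptotic regime requires $\ell_n^{\,q-1}\ll1$. At $q=1.1$, for example, $\ell_n^{\,q-1}=0.1$ means $\ell_n=10^{-10}$, far below the cell sizes used there.

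We have no closed form for $\Theta$. We have not analysed the particular average over "best" initial cells used in [4], nor the periodic windows beyond $a_c$, nor the range $q\ge2$.

## Appendix A. Concavity of the renormalised maps

We prove Lemma 1.

**Elementary inequalities.** Note that $\varepsilon=L/(1-L)$ and $p=(1-2L)/(1-L)$.

Bernoulli's inequality gives $L^{-\varepsilon}=(1+1/\varepsilon)^\varepsilon\le2$. By convexity, the mean of $1/x$ on $[L,1]$ is at least its mean on the concentric interval $[\frac12,\frac12+L]$. This gives $L^{-\varepsilon}\ge1+2L$. Thus $L(1+2L)\le L^p\le2L$, and
$$m(x)\le1+\varepsilon\quad(x\le L),\qquad \frac{1-L^p}{p}\le1-L^2. \tag{A1}$$

For $X>1$, convexity and Bernoulli's inequality give
$$\frac{X^p-1}{p}=\int_1^Xx^{-\varepsilon}dx\ge(X-1)\left(\frac{X+1}2\right)^{-\varepsilon}\ge\left(\frac1{X-1}+\frac\varepsilon2\right)^{-1}. \tag{A2}$$

We also need
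$$\left(\frac{3}{2L}\right)^\varepsilon\ge1+2\varepsilon. \tag{A3}$$
To see this, note that $\ln\frac{3(1+\varepsilon)}{2\varepsilon}-\frac{\ln(1+2\varepsilon)}{\varepsilon}$ vanishes at $\varepsilon=1$. Since $\ln(1+t)-\frac t{1+t}\le\frac t4$, its derivative is at most $-\frac1{\varepsilon(1+\varepsilon)}+\frac1{2\varepsilon}\le0$.

**The induction.** Put $\rho_n=e^{-h_n/2}$, so that $SF_n=-2\rho_n''/\rho_n$. Direct differentiation gives
$$\rho_0'<0,\qquad (\rho_0')^2=\text{const}\cdot(x\varphi(x))^{-\varepsilon}. \tag{A4}$$
Hence $g=-\rho_0''/\rho_0'>0$. We prove inductively that on $(0,\ell_n]$
$$0\le h_n'\le h_0',\qquad \rho_n''>0,\qquad \rho_n''+g\rho_n'\ge0. \tag{$P_n$}$$
The last condition says that $\rho_n'/\rho_0'$ is nonincreasing. Statement $(P_0)$ is clear.

Assume $(P_n)$, and let $a$ be $(n+1)$-admissible. Write $F,\rho,\ell,\lambda$ for $F_n,\rho_n,\ell_n,\lambda_n$, and put
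$$\lambda'=\lambda_{n+1},\qquad y=\lambda\ell,\qquad w=F(y)=(1-d)\ell.$$
Then $F(w)=\lambda\lambda'\ell$.

The function $u=\ell-F$ is convex. Since $h_n'\le h_0'$, it is also a concave function of $\varphi$ vanishing at $0$. Therefore
$$u/\varphi\ \text{ is nonincreasing},\qquad xu'/u\le m(x). \tag{A5}$$

**Step 1: slopes.** The mean slope of $u$ on $[w,\ell]$ is $\lambda(1+\lambda')/d$. It is at least the mean slope $1+\lambda$ on $[0,\ell]$. Hence $d\le L$ and $w>\ell/2>y$. Comparing instead with the mean slope on $[y,\ell]$ gives
$$d(1-d+\lambda)\le\lambda(1-\lambda)(1+\lambda'). \tag{A6}$$
The left side increases with $d$ for $d\le\frac12$.

The mean slope on $[y,w]$ is $(1-d-\lambda\lambda')/(1-d-\lambda)\ge1$. So $|F'|\ge1$ on $[w,\ell]$.

**Step 2: $\lambda<L$.** Suppose $\lambda=L$.

*Case $n=0$.* Here $a=1+L$, and $F(w)\le L^2$ gives $\varphi(w)\ge1-L$. Concavity of $x^p$ gives $\varphi(w)\le w/(2-w)$, so $d\le L/(2-L)$. Since $d=(1+L)\varphi(L)$, we get
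$$(2-L^p)^{1/p}\ge X:=(1+L)(2-L).$$
By (A1) and (A2),
$$\frac1{1+L-L^2}+\frac{L}{2(1-L)}\ge\frac1{1-L^2}.$$
This says $(1+L)(1+L-L^2)\ge2$, which is false for $L<\frac12$.

*Case $n\ge1$.* Here $\ell\le L$. Put $\kappa=\varphi(y)/(L\varphi(\ell))<1$. By (A5), $d\ge(1+L)L\kappa$, so (A6) gives
$$(1+L)\kappa(1-L\kappa)\le1-L. \tag{A7}$$
On the other hand, (A1) gives
$$\frac{\kappa^{-p}-1}{p}=(m(\ell)-1)\frac{1-L^p}{p}\le L(1+L).$$
Applying (A2) with $X=1/\kappa$ gives
$$\frac1{1-\kappa}\ge\frac1L+\frac{L(1-3L)}{2(1-L^2)}\ge\frac1L-\frac L3.$$
Hence $\kappa\ge1-L-L^3/2$. The left side of (A7) increases with $\kappa$ on $[0,1]$. At $\kappa=1-L-L^3/2$ it exceeds $1-L$ by
$$L^3\left[\frac{1-L}2-L^3-\frac{(1+L)L^4}4\right]>0.$$
This contradicts (A7).

**Step 3: $(P_{n+1})$.** For $0<x\le y$, we have $h_{n+1}'\le h_n'\le h_0'$ by (3). From $\rho_{n+1}(x)=\rho(x)\rho(Fx)$ and $F'=-\rho^{-2}$ we get
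$$\rho_{n+1}'=\rho'(x)\rho(Fx)-\frac{\rho'(Fx)}{\rho(x)},\qquad \rho_{n+1}''=\rho''(x)\rho(Fx)+\frac{\rho''(Fx)}{\rho(x)^3}.$$
Since $\rho'\le0$, the last two conditions of $(P_{n+1})$ follow.

It remains to show $\rho_{n+1}'\le0$. By convexity it suffices to check this at $y$, where it reads
$$\rho'(w)^2\,|F_{n+1}'(y)|\le\rho'(y)^2.$$
By (A4) and the monotonicity of $\rho'/\rho_0'$, it is enough to prove
$$|F_{n+1}'(y)|\le Q^\varepsilon,\qquad Q=\frac{w\varphi(w)}{y\varphi(y)}. \tag{A8}$$

The bounds (A5) hold at level $n+1$, because they use only $h_{n+1}'\le h_0'$. Together with (A1) they give
$$|F_{n+1}'(y)|\le m(y)(1+\lambda')\le(1+\varepsilon)(1+L)=1+2\varepsilon.$$

To bound $Q$, let $d_0=(6-2\lambda)/15$. Then
$$d_0(1-d_0+\lambda)-\tfrac32\lambda(1-\lambda)=\frac{108-507\lambda+607\lambda^2}{450}>0,$$
since the discriminant is negative. So (A6) gives $d<d_0$. By (A5),
$$Q\ge\frac{w\,u(w)}{y\,u(y)}=\frac{(1-d)(1-\lambda\lambda')}{\lambda d}\ge\frac{(9+2\lambda)(1-\lambda/2)}{\lambda(6-2\lambda)}\ge\frac3{2\lambda}\ge\frac3{2L}.$$
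Now (A3) yields (A8). ∎

## Appendix B. Dependence on the control parameter

We use an invariant cone of deformations, an idea used by Eckmann and Epstein [13] at the Feigenbaum fixed point.

**Proof of Lemma 2.** Conjugate every map by $x\mapsto\sqrt a\,x$. This leaves the $\lambda_n$ unchanged, and we keep the notation $F_n,h_n,\ell_n$. Put $Z_n=\partial_aF_n$ and $\zeta_n=\partial_ah_n$. Then $Z_n'=F_n'\zeta_n$ and $d\ell_n/da=Z_n(0)$.

At level zero, with the right sides evaluated in the original coordinate,
$$\zeta_0=\frac{1-\frac12xh_0'(x)}{a}\ge\frac\varepsilon3,\qquad \sqrt a\,Z_0=\frac{f-xf'}{2}-(1-f)\ge f-\frac12.$$
Here we used $xh_0'\le q$, $a\le\frac32$ and the concavity of $f$. Thus $Z_0(0)>0$. If $n\ge1$, Lemma 1 also gives $Z_0\ge0$ on $[0,\ell_1]$.

For $k<n$ and $x\in[0,\ell_{k+1}]$, differentiation gives
$$Z_{k+1}(x)=|F_k'(F_kx)|\,Z_k(x)-Z_k(F_kx),$$
$$\zeta_{k+1}(x)=\zeta_k(x)+\zeta_k(F_kx)+h_k'(F_kx)Z_k(x). \tag{B1}$$
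Suppose $\zeta_k\ge2^k\varepsilon/3$ on $[0,\ell_k]$ and $Z_k\ge0$ on $[0,\ell_{k+1}]$. Then $Z_k$ is decreasing. By Lemma 1, $F_kx>x$, $|F_k'(F_kx)|\ge1$ and $h_k'\ge0$. Hence $Z_{k+1}\ge0$ and $\zeta_{k+1}\ge2^{k+1}\varepsilon/3$ on $[0,\ell_{k+1}]$, which completes the induction.

Finally, (3) gives
$$\frac{d\lambda_n}{da}=\int_0^1e^{h_n(s\ell_n)}\left[\zeta_n(s\ell_n)+sZ_n(0)h_n'(s\ell_n)\right]ds\ge(1+\lambda_n)\frac{2^n\varepsilon}3.\qquad ∎ \tag{B2}$$

**The last law in (7).** Let $\lambda_k^*=\lambda_k(a_c)$. Since $\lambda_n(A_n)=0$, Lemma 2 gives
$$a_c-A_n\le C2^{-n}\lambda_n^*. \tag{B3}$$

For the reverse bound, take $a\in[A_n,a_c]$ and $k\le n$. All constants below are independent of $k$, $n$ and $a$. Monotonicity and (6) give $\lambda_k\le\lambda_k^*$ and $\ell_k^p\le C\lambda_k^*$.

Put $\mu_k=\max\zeta_k$ and $z_k=\ell_k^{p-1}Z_k(0)$. Equations (B1) and (B2), with $h_k'(x)\le Cx^{p-1}$, give
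$$\mu_{k+1}\le2\mu_k+C_1z_k\quad(k<n),\qquad d\lambda_k/da\le C(\mu_k+z_k).$$
Differentiating $\ell_{k+1}=\lambda_k\ell_k$ gives, for $k<n$,
$$z_{k+1}=\lambda_k^pz_k+\lambda_k^{p-1}\ell_k^p\,d\lambda_k/da.$$
If $\lambda_k\ge\lambda_k^*/2$, the quantity $M_k=\mu_k+C_1z_k$ therefore satisfies
$$M_{k+1}\le\left(2+C(\lambda_k^*)^p\right)M_k.$$

The series $\sum(\lambda_k^*)^p$ converges. So $d\lambda_k/da\le C2^k$ on $[A_n,a_c]$, provided $\lambda_j\ge\lambda_j^*/2$ there for all $j<k$. For $k<n$ and $n$ large, this bound and (B3) give
$$\lambda_k^*-\lambda_k\le C\lambda_n^*\le\lambda_k^*/2.$$
The induction thus continues up to $k=n$. Integrating $d\lambda_n/da\le C2^n$ over $[A_n,a_c]$ gives $a_c-A_n\ge c2^{-n}\lambda_n^*$. With (B3), this proves the law. ∎
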